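\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corintro}{Corollary}
\newtheorem*{maintheorem}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathbb U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Rae}{\R_{\mathrm{an},\exp}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ld}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}
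\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Prescribing the levels of an o-minimal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the positive infinite germs definable in an o-minimal expansion of the real field need not form a growth order group under composition. This settles the case left open by a theorem of Bagayoko. It follows from a realization theorem: every group of $\Rae$-definable germs $x+O(1)$ that contains $x+1$ is the group of levels of an exponentially bounded o-minimal structure.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $\cR$ be an o-minimal expansion of the real field. The germs at $+\infty$ of its definable functions $\R\to\R$ form a Hardy field $H(\cR)$. Those that tend to $+\infty$ form a group $G(\cR)$ under composition, whose neutral element is the germ $x$ of the identity. Eventual comparison makes $G(\cR)$ an \emph{ordered group}: the ordering is total, and invariant under multiplication on either side. Much less is known about these groups than about the differential fields $H(\cR)$.

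\medskip\noindent
Bagayoko~\cite{Bag} proposed three first-order axioms for groups of this kind. For $g\ne1$ in an ordered group, let $C(g)$ be the centralizer of $g$ and $\widehat C(g)$ the convex hull of $C(g)$. The ordered group is a \emph{growth order group} if:
\begin{enumerate}
\item[(G1)] $\widehat C(g)\subseteq\widehat C(f)$ whenever $1<g\le f$;
\item[(G2)] $fg>gf$ whenever $g>1$ and $f>C(g)$;
\item[(G3)] for each $g\ne1$ there is a scaling element $s$ with $\widehat C(s)=\widehat C(g)$.
\end{enumerate}
Here $s>1$ is \emph{scaling} if $C(s)$ is abelian and every $f\neq 1$ with $\widehat C(f)=\widehat C(s)$ is a product $\varepsilon h$, where $h\in C(s)$, and $\varepsilon=1$ or $\widehat C(\varepsilon)\subsetneq\widehat C(s)$. For example, $x+1$ is scaling in $G(\cR)$, because a germ $x+\theta+o(1)$ is the translation $x+\theta$ followed by a germ $x+o(1)$. Axiom (G3) thus gives each element a leading term on a commutative scale. It is what makes asymptotic expansion with respect to composition possible.

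\medskip\noindent
Germs $f,g\in G(\cR)$ have the \emph{same level} if $\log_nf\sim\log_ng$ for some $n$, where $\log_n$ is the $n$-fold iterated logarithm. Levels go back to Rosenlicht~\cite{Ros}. Following Marker and Miller~\cite{MM}, call $\cR$ \emph{levelled} if every germ in $G(\cR)$ has the level of an iterate of $\exp$ or of $\log$. The main theorem of \cite{Bag} reads:
\[\textit{if $\cR$ is levelled, then $G(\cR)$ is a growth order group.}\]
This applied to every o-minimal structure whose levels were then known, and it left open whether $G(\cR)$ is a growth order group for \emph{all} $\cR$.

Structures that are not levelled are now available. Kneser~\cite{Kne} constructed a real analytic function $L$ with $L'>0$, $L(1)=0$, and
\[L(\exp t)\ =\ L(t)+1.\]
By the recent preprint \cite{Trans}, the expansion $\R_L$ of $\Rae$ by $L|_{[1,+\infty)}$ is o-minimal. With $E$ the inverse of $L$, it defines the fractional iterates $E(L(t)+\theta)$ of $\exp$. We show that among its reducts the levels can be prescribed with great freedom, and that \emph{the question above has a negative answer.}

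\medskip\noindent
Let $B$ be the subgroup of $G(\Rae)$ consisting of the $\gamma$ for which $\gamma-x$ is bounded, and put
\[\exp_\gamma\ :=\ E\circ\gamma\circ L\qquad(\gamma\in B).\]
Then $\gamma\mapsto\exp_\gamma$ is an embedding of ordered groups, and $\exp_{x+1}=\exp$. Given a subgroup $\Gamma$ of $B$, let $\R_\Gamma$ be the expansion of $\Rae$ by the functions $\exp_\gamma$ with $\gamma\in\Gamma$, each restricted to a closed half-line on which it is analytic. As a reduct of $\R_L$, it is o-minimal. Our main result computes its levels:

\begin{maintheorem}
Let $\Gamma$ be a subgroup of $B$ containing $x+1$.
\begin{enumerate}
\item[\textup{(i)}] Each $g\in G(\R_\Gamma)$ has the level of $\exp_\gamma$ for exactly one $\gamma\in\Gamma$, and $g\mapsto\gamma$ is an increasing group morphism onto $\Gamma$. In particular, $\R_\Gamma$ is exponentially bounded.
\item[\textup{(ii)}] $G(\R_\Gamma)$ is a growth order group if and only if $\Gamma$ is one.
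\end{enumerate}
\end{maintheorem}

\noindent
So levels need not commute. Two rational germs already generate a group $\Gamma$ that violates (G3), and this gives an explicit counterexample:

\begin{corintro}\label{c1}
Let $f(t):=E\big(L(t)+\sqrt2+1/L(t)\big)$ for $t\ge \mathrm e$. Then $\cR:=(\R,+,\cdot\,,f)$ is o-minimal and exponentially bounded, and $G(\cR)$ is not a growth order group.
\end{corintro}

\noindent
Only (G3) can fail: an elementary argument shows that (G1) and (G2) hold for every $\cR$ (Corollary~\ref{G12}).

Van den Dries, Macintyre, and Marker~\cite{DMM97} proved that $\Rae$ defines no compositional square root of $\exp$. Part (i) of the theorem shows that such roots can be adjoined selectively:

\begin{corintro}\label{c2}
For every set $S$ of primes there is an o-minimal expansion $\cR$ of $\Rae$ such that, for primes $p$, the germ $\exp$ is a $p$th power in $G(\cR)$ exactly when $p\in S$.
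\end{corintro}

\noindent
The content of (i) is that definitions in $\R_\Gamma$, however many quantifiers they use, produce no levels beyond the obvious ones. We deduce this from an inequality for levels in several variables, Theorem~\ref{levelineq}. The closest earlier work is \cite{Trans}, which has such inequalities for $\Rae$ and for an expansion by the whole flow of fractional iterates. Besides the o-minimality of $\R_L$, we take two devices from that paper. One is a way of counting logarithms against the valuation inequality, which has its origin in Wilkie's \cite{W96}. The other is Hermite interpolation after taking many logarithms. In our setting $L'$ is not among the available functions, the group $\Gamma$ is arbitrary, and we have no model completeness result for $\R_\Gamma$. We get around the last point by means of Wilkie's theorem of the complement~\cite{W99}.

Section~\ref{s1} collects what we need about o-minimal fields, and Section~\ref{s2} describes the action of $B$ on levels. Section~\ref{s3} proves a lower bound of Schanuel type for the derivatives of the functions $\exp_\gamma$. In Section~\ref{s4} we approximate definable functions by regular zeros of smooth systems. These two results give part (i) of the theorem in Section~\ref{s5}. Part (ii) and the counterexample are in Section~\ref{s6}.

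\subsection*{Notations and conventions}
The letters $j$, $k$, $m$, $n$, $N$ denote elements of $\N=\{0,1,2,\dots\}$. Definability in an expansion of the real field allows real parameters; for basic o-minimality see \cite{Tame}. We write $g^{\inv}$ for the compositional inverse of $g$ and $g^{[n]}$ for its $n$th iterate, and we put $\exp_n:=\exp^{[n]}$. In an ordered field containing $\R$,
\[a\preceq b\ :\Leftrightarrow\ |a|\le n|b|\text{ for some }n,\qquad a\prec b\ :\Leftrightarrow\ n|a|<|b|\text{ for all }n.\]
Also, $a\asymp b$ means $a\preceq b\preceq a$, and $a\sim b$ means $a-b\prec b$. An element $a>\R$ is called \emph{positive infinite}. Two such elements $a$, $b$ have the same level if $\log_na\sim\log_nb$ for some $n$, and then this holds for all larger $n$. For a nonzero germ $h$ in a Hardy field, $h^\dagger:=h'/h$. We use l'H\^opital's rule in Hardy fields freely, as well as the implication $h\preceq1\Rightarrow h'\prec1$.

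\section{Preliminaries on O-minimal Fields}\label{s1}

\noindent
Here we state the results on $\R_L$, $\Rae$, and $\R_{\an}$ that we rely on. We then set up two tools, one for bounding ranks from below and one for bounding them from above.

\subsection*{The ambient structure}
We keep Kneser's function $L$ and its inverse $E$ fixed. Thus $E(t+1)=\exp E(t)$ for $t\ge0$.

\begin{fact}[\cite{Trans}]\label{omin}
The structure $\R_L=(\Rae,L|_{[1,+\infty)})$ is o-minimal.
\end{fact}

\noindent
Put $H:=H(\R_L)$, and let $\U$ be a $(2^{\aleph_0})^+$-saturated elementary extension of $\R_L$. Let $v$ be the valuation on $\U$ whose valuation ring is the convex hull of $\R$. For $u>\R$ in $\U$, evaluation $h\mapsto h(u)\colon H\to\U$ is an ordered field embedding over $\R$ that commutes with $\exp$ and $\log$. Hence it preserves and reflects the relations $\preceq$, $\prec$, $\sim$, and having the same level. Rolle's theorem and the mean value theorem hold for definable functions in $\U$.

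We write $\dcl_{\an}$, $\dcl$, $\dcl_\Gamma$, $\dcl_L$ for definable closure over $\R$ in $\U$, in the languages of $\R_{\an}$, $\Rae$, $\R_\Gamma$, $\R_L$, respectively. These are pregeometries, and their closed sets are elementary substructures for the respective languages. The rank functions of the first two are denoted by $\rk_{\an}$ and $\rk$.

\begin{fact}[\cite{DMM94,DM}]\label{anexp}
Every germ in $H(\Rae)$ is analytic and is bounded by some $\exp_n$. For $S\subseteq\U$, the set $\dcl(S)$ is the smallest $\dcl_{\an}$-closed set that contains $S$ and is closed under $\exp$ and under $\log$ of positive elements.
\end{fact}

\begin{fact}[valuation inequality, {\cite[Section~5]{TconvII}}]\label{valineq}
If $K\subseteq\U$ is $\dcl_{\an}$-closed and $\rk_{\an}K$ is finite, then $\dim_\Q v(K^\times)\le\rk_{\an}K$.
\end{fact}

\subsection*{Counting logarithms}
This subsection follows \cite{Trans}, with small changes. A \emph{pair} $(K,\Delta)$ consists of a $\dcl_{\an}$-closed $K\subseteq\U$ with $\rk_{\an}K<\infty$, and a $\Q$-linear space $\Delta$ spanned by elements $vb$ with $b\in K^{>0}$ and $\log b\in K$. We set
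\[\delta(K,\Delta)\ :=\ \rk_{\an}K-\dim_\Q\Delta.\]
By Fact~\ref{valineq},
\begin{equation}\label{delta}
\dim_\Q\big(v(K^\times)/\Delta\big)\ \le\ \delta(K,\Delta).
\end{equation}
Write $K\langle z\rangle_{\an}:=\dcl_{\an}(K\cup\{z\})$. A pair can be enlarged in three ways:
\begin{itemize}
\item by \emph{adjoining an element} $z\in\U$, giving $(K\langle z\rangle_{\an},\Delta)$;
\item by \emph{adjoining the logarithm} of $z\in K^{>0}$, giving $(K\langle\log z\rangle_{\an},\Delta+\Q\,vz)$;
\item by \emph{adjoining the exponential} of $z\in K$, giving $(K\langle\exp z\rangle_{\an},\Delta+\Q\,v(\exp z))$.
\end{itemize}

\begin{lemma}\label{pairs}
The first operation raises $\delta$ by at most $1$, and the other two do not raise $\delta$. For each finite $S\subseteq\U$ there is a pair $(K,\Delta)$ with $S\subseteq K$ and $\delta(K,\Delta)\le\rk S$.
\end{lemma}

\begin{proof}
Each operation raises $\rk_{\an}K$ by at most $1$. So for the first assertion it suffices to show that adjoining a logarithm or exponential leaves $K$ unchanged if it leaves $\Delta$ unchanged. Note that $K$ contains $\exp y$ for $y\preceq1$ in $K$, and $\log y$ for positive $y\asymp1$ in $K$, because $K$ is closed under restricted analytic functions. Since $K$ is real closed, each element of $\Delta$ equals $vb$ for some $b\in K^{>0}$ with $\log b\in K$. If $vz=vb$ for such $b$, then $\log z=\log b+\log(z/b)\in K$. If $v(\exp z)=vb$, then $z-\log b\preceq1$, so $\exp z=b\exp(z-\log b)\in K$.

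For the second assertion, take a $\dcl$-basis $S_0\subseteq S$ and start with the pair $(\dcl_{\an}(S_0),0)$. By Fact~\ref{anexp} we reach $S$ after adjoining finitely many logarithms and exponentials.
\end{proof}

\subsection*{Gradients}
Let $S\subseteq\U$ be finite, $K:=\dcl(S)$, and $d:=\rk S$. Take a basis $b=(b_1,\dots,b_d)$ in $S$. Each $z\in K$ equals $\phi(b)$ for some $\Rae$-definable $\phi\colon\R^d\to\R$. The point $b$ lies in no $\Rae$-definable set with empty interior. Hence $\phi$ is $C^1$ near $b$, and any two choices of $\phi$ agree near $b$. So
\[\nabla z\ :=\ \big(\partial_1\phi(b),\dots,\partial_d\phi(b)\big)\in\U^d\]
depends only on $z$. The vectors $\nabla z$ with $z\in S$ span $\U^d$ over $\U$. By the chain rule,
\begin{equation}\label{chain}
\nabla\big(\Phi(z_1,\dots,z_n)\big)\ =\ \sum_i\partial_i\Phi(z_1,\dots,z_n)\,\nabla z_i
\end{equation}
whenever $\Phi$ is an $\Rae$-definable $C^1$-function on an open set whose interpretation in $\U$ contains $(z_1,\dots,z_n)\in K^n$.

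\section{Transexponential Germs and their Levels}\label{s2}

\noindent
We show that $B$ acts freely on the levels of $\U$, and use this to bound the differential fields generated by germs $E\circ\gamma$.

\subsection*{Iterated logarithmic derivatives}
Call $P\in H$ \emph{transexponential} if $P>\exp_n$ for all $n$. Then $\log P$ is transexponential as well. The identity $L'(\exp t)\exp t=L'(t)$ and the eventual monotonicity of $L'$ force $L'\prec1$. Hence $L\circ\exp_n=L+n<x$ for all $n$, so $E$ is transexponential. The same holds for $E\circ\gamma$ with $\gamma\in B$, since it exceeds $E\circ(x-n)=\log_nE$ for some $n$.

Let $P$ be transexponential. From $\log P\succ x$ and $1/P\prec1$ we get by differentiation
\begin{equation}\label{PP}
P\ \preceq\ P'\ \prec\ P^2 .
\end{equation}
As in \cite[Section~1]{ADH}, we describe the differential field generated by $P$ through the germs $P\ld0:=P$ and $P\ld{j+1}:=(P\ld j)^\dagger$.

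\begin{lemma}\label{itlog}
For $j\ge1$ we have $P\ld j\sim(\log_jP)'$, and therefore
\[\log_jP\ \preceq\ P\ld j\ \prec\ (\log_jP)^2,\qquad P\ld j/P\ld{j+1}\ \sim\ \log_jP.\]
\end{lemma}

\begin{proof}
The first claim is trivial for $j=1$. Suppose $P\ld j\sim S'$, where $S:=\log_jP$. As $S'\succ1$, this gives $P\ld{j+1}\sim(S')^\dagger=S^\dagger+S^{\dagger\dagger}$. By \eqref{PP} for $\log S$ we have $1\prec S^\dagger\prec(\log S)^2$. So $\log S^\dagger\prec\log S$, and thus $S^{\dagger\dagger}\prec S^\dagger=(\log_{j+1}P)'$. This completes the induction. The other claims follow from \eqref{PP} and $S'/(\log S)'=S$.
\end{proof}

\noindent
Induction on $n$, using $(P\ld j)'=P\ld jP\ld{j+1}$, also gives
\begin{equation}\label{fields}
\begin{aligned}
\Q(P,P',\dots,P^{(n)})\ &=\ \Q(P\ld0,\dots,P\ld n),\\
\Q(P'/P,\dots,P^{(n)}/P)\ &=\ \Q(P\ld1,\dots,P\ld n).
\end{aligned}
\end{equation}

\subsection*{The action on levels}
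\emph{In this subsection $u,u'>\R$ are elements of $\U$.} Put
\[I_u\ :=\ \big\{\eta\in\U:\ |\eta|\le1/E(u-n)\text{ for some }n\big\}.\]
This is a convex additive subgroup of $\U$ consisting of infinitesimals, and $I_u=I_{u'}$ if $u-u'\preceq1$. So $u\approx u':\Leftrightarrow u-u'\in I_u$ defines an equivalence relation with convex classes.

\begin{lemma}\label{action}
Let $\gamma\in B$.
\begin{enumerate}
\item[\textup{(i)}] $E(u)$ and $E(u')$ have the same level iff $u\approx u'$.
\item[\textup{(ii)}] If $u\approx u'$, then $\gamma(u)\approx\gamma(u')$.
\item[\textup{(iii)}] If $\gamma(u)\approx u$, then $\gamma=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $u\le u'$. For each $n$ the mean value theorem gives
\[E(u'-n)-E(u-n)\ =\ (u'-u)E'(\xi_n),\qquad u-n\le\xi_n\le u'-n.\]
If $E(u)$ and $E(u')$ have the same level, then the left side is $\prec1$ for large $n$. By \eqref{PP} we have $E'(\xi_n)\succeq E(u-n)$, so $u\approx u'$. Conversely, suppose $u'-u\le1/E(u-m)$. For $n=m+2$ we have $E'(\xi_n)\prec E(u-m-1)^2\prec E(u-m)$, so the left side is $\prec1$. This proves (i).

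Part (ii) follows from $\gamma'\sim1$ and $I_{\gamma(u)}=I_u$. If $\gamma\ne x$, then Fact~\ref{anexp} gives $m$ with $|\gamma-x|\ge1/\exp_m$. Each germ $E\circ(x-n)$ is transexponential, so $\gamma(u)-u\notin I_u$. This proves (iii).
\end{proof}

\noindent
Thus $B$ acts freely on the set of levels of $\U$, with $\gamma$ sending the level of $a$ to that of $\exp_\gamma(a)$.

If $\R<a\le b\le a^N$, then $\log_2a\sim\log_2b$. So the valuations of elements of different levels lie in different archimedean classes. In particular:
\begin{equation}\label{indep}
\textit{elements of pairwise distinct levels have $\Q$-linearly independent valuations.}
\end{equation}

\begin{lemma}\label{size}
Let $\gamma_0,\dots,\gamma_c\in B$, no two of which differ by an integer constant, and put $P_i:=E\circ\gamma_i$.
\begin{enumerate}
\item[\textup{(i)}] Each $h$ in the differential field generated over $\R$ by $P_0,\dots,P_c$ satisfies $h\preceq(\max_iP_i)^N$ for some $N$.
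\item[\textup{(ii)}] Each $h\in\R(P_i\ld1,P_i\ld2,\dots)$ satisfies $h\preceq(\log P_i)^N$ for some $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{itlog}, $P_i\ld j$ has the level of $\log_jP_i=E\circ(\gamma_i-j)$. The elements $\gamma_i-j$ of $B$ are pairwise distinct, hence so are these levels, by Lemma~\ref{action}. By \eqref{indep}, a nonzero rational function over $\R$ in some of the $P_i\ld j$ is therefore $\asymp$ to a product of integer powers of the same germs. Now use \eqref{fields} and the bounds in Lemma~\ref{itlog}.
\end{proof}

\section{A Lower Bound on the Rank of Derivatives}\label{s3}

\noindent
\emph{From now on $\Gamma$ is a subgroup of $B$ containing $x+1$.} Call positive infinite $a,b\in\U$ \emph{$\Gamma$-equivalent} if $b$ has the level of $\exp_\gamma(a)$ for some $\gamma\in\Gamma$. By Lemma~\ref{action} this is an equivalence relation, and it implies $L(a)-L(b)\preceq1$.

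In this section we fix the following data:
\begin{itemize}
\item germs $\gamma_0=x,\gamma_1,\dots,\gamma_c\in\Gamma$, no two of which differ by an integer constant, and $f_i:=\exp_{\gamma_i}$;
\item pairwise $\Gamma$-inequivalent positive infinite $b_1,\dots,b_s\in\U$;
\item for $\nu=1,\dots,s$, a finite set $A_\nu\ni b_\nu$ of elements that have the level of $b_\nu$;
\item an integer $r\ge2$.
\end{itemize}
We put $A:=A_1\cup\dots\cup A_s$ and
\[J\ :=\ A\cup\big\{f_i^{(j)}(a):\ a\in A,\ 1\le i\le c,\ j<r\big\}.\]

\begin{prop}\label{schanuel}
$\rk J\ \ge\ cr|A|+s$.
\end{prop}

\noindent
The proof occupies the rest of the section. We build a pair $(K,\Delta)$ with $\delta$ under control, and find in $v(K^\times)$ many of the elements
\[e_{\nu ij}\ :=\ v\big(\log_jf_i(b_\nu)\big)\qquad(1\le\nu\le s,\ 0\le i\le c,\ j\in\N).\]
The elements $\log_jf_i(b_\nu)=\exp_{\gamma_i-j}(b_\nu)$ have pairwise distinct levels, because $\Gamma$ acts freely and the $b_\nu$ are inequivalent. So by \eqref{indep} the $e_{\nu ij}$ are $\Q$-linearly independent.

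\subsection*{Taking logarithms}
For $a\in A_\nu$, the elements $f_i(a)$ and $f_i(b_\nu)$ have the same level. So we can take $k_0$ such that
\[v\big(\log_jf_i(a)\big)=e_{\nu ij}\qquad\text{for all $\nu$, $i$, all $a\in A_\nu$, and all $j\ge k_0$.}\]
Lemma~\ref{pairs} gives a pair $(K_{k_0},\Delta_{k_0})$ with $\delta\le\rk J$ whose field contains $J$ and all $\log_jf_i(a)$ with $a\in A$, $0\le i\le c$, $j\le k_0$. For $k\ge k_0$, obtain $(K_{k+1},\Delta_{k+1})$ from $(K_k,\Delta_k)$ by adjoining the logarithms of all $\log_kf_i(a)$. Then
\[\delta(K_k,\Delta_k)\ \le\ \rk J,\qquad \Delta_k\ =\ \Delta_{k_0}+\sum_{\nu,i}\ \sum_{k_0\le j<k}\Q\,e_{\nu ij}.\]
Put $u_\nu:=L(b_\nu)$ and
\[V\ :=\ \Delta_{k_0}+\sum_{\nu,i}\Q\,v\big((E\circ\gamma_i)'(u_\nu)\big),\qquad V_k\ :=\ V+\sum_{\nu,i}\ \sum_{j<k}\Q\,e_{\nu ij}.\]
Thus $\Delta_k\subseteq V_k$. Take $M\in\N$ with $\gamma_i\le x+M-1$ for all $i$. We now fix $k\ge k_0$ so large that:
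\begin{enumerate}
\item[(a)] the $e_{\nu ij}$ with $j\ge k$ are $\Q$-linearly independent over $V_k$;
\item[(b)] $|L(a)-u_\nu|\le1/E(u_\nu-k+M+1)$ for all $\nu$ and all $a\in A_\nu$.
\end{enumerate}
Condition (a) holds for large $k$ because $V$ is finite-dimensional: its intersection with the span of all $e_{\nu ij}$ lies in the span of those with $j<k$. Condition (b) holds for large $k$ because $L(a)\approx u_\nu$.

\subsection*{Merging the points of one level}
\emph{In this subsection and the next, $\nu$ is fixed.} Put
\[u:=u_\nu,\qquad n:=n_\nu:=r|A_\nu|-1\ge1,\qquad P_i:=E\circ(\gamma_i-k)\quad(0\le i\le c).\]
Then $P_i(L(a))=\log_kf_i(a)\in K_k$ for $a\in A_\nu$. Let $F\subseteq H$ be the differential field generated over $\R$ by $P_0,\dots,P_c$. Consider the convex subring
\[\cO\ :=\ \big\{z\in\U:\ |z|\le E(u-k+M)^N\text{ for some }N\big\}\]
of $\U$, with maximal ideal $\fm$. By (b) we have $L(a)-u\in\fm$ for $a\in A_\nu$. By Lemma~\ref{size}(i) and the choice of $M$,
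\begin{equation}\label{inO}
h(u')\in\cO\qquad\text{for $h\in F$ and $|u'-u|\le1$.}
\end{equation}

\begin{lemma}\label{merge}
Let $K\supseteq K_k$ be a subfield of $\U$ containing $P_0'(u),\dots,P_0^{(n)}(u)$. Then $P_i^{(j)}(u)\in K+\fm$ for $0\le i\le c$ and $j\le n$.
\end{lemma}

\begin{proof}
Let $1\le i\le c$, and put $\psi:=P_i\circ P_0^{\inv}=\log_k\circ f_i\circ\exp_k$. Since
\[\psi^{(j+1)}\circ P_0\ =\ (\psi^{(j)}\circ P_0)'/P_0',\]
all germs $\psi^{(j)}\circ P_0$ lie in $F$. Call the $|A_\nu|$ points $\log_ka=P_0(L(a))$ with $a\in A_\nu$ \emph{nodes}. One of them is $z_0:=P_0(u)$. Let $Z$ be the smallest closed interval in $\U$ containing the nodes; it may be a point. By \eqref{inO} and the mean value theorem the length of $Z$ lies in $\fm$. Also by \eqref{inO}, every $\psi^{(j)}$ maps $Z$ into $\cO$.

For $j<r$, the value $\psi^{(j)}(\log_ka)$ is a rational function over $\Q$ of the derivatives of $f_i$ at $a$ of order $\le j$ and of the elements $\log_ma$, $\log_mf_i(a)$ with $m\le k$. So it lies in $K_k$. Hermite interpolation gives a polynomial $\Pi$ over $K_k$ of degree $\le n$ such that $\psi-\Pi$ vanishes to order $\ge r$ at each node. Then $\psi-\Pi$ has at least $n+1$ zeros in $Z$, counted with multiplicity. By Rolle's theorem, $(\psi-\Pi)^{(j)}$ has a zero in $Z$ for each $j\le n$. Now $(\psi-\Pi)^{(n+1)}=\psi^{(n+1)}$ maps $Z$ into $\cO$. By the mean value theorem and downward induction, $(\psi-\Pi)^{(j)}$ maps $Z$ into $\fm$ for $j=n,\dots,0$. Hence
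\[\psi^{(j)}(z_0)\ \in\ \Pi^{(j)}(z_0)+\fm\ \subseteq\ K_k+\fm\qquad(j\le n).\]
Finally, $P_i=\psi\circ P_0$. So for $j\le n$ the value $P_i^{(j)}(u)$ is a polynomial over $\Z$ in the elements $\psi^{(m)}(z_0)$ and $P_0^{(m)}(u)$ with $m\le n$. These all lie in the ring $(K\cap\cO)+\fm$.
\end{proof}

\subsection*{Recovering iterated logarithms}
We shall use the following remark twice. Let $\cO_1\supseteq\R$ be a convex subring of $\U$ with maximal ideal $\fm_1$. Let $F_1$ be a subfield of $H$ with $h(u)\in\cO_1$ for all $h\in F_1$, and let $K$ be a subfield of $\U$. Then
\begin{equation}\label{subfield}
\{h\in F_1:\ h(u)\in K+\fm_1\}\ \text{ is a subfield of $F_1$.}
\end{equation}
Indeed, it is the preimage of the residue field of $K\cap\cO_1$ under the field embedding $F_1\to\cO_1/\fm_1$.

\begin{lemma}\label{recover}
Let $(K,\Delta)$ be a pair with $K\supseteq K_k$ and $\Delta\subseteq V_k$. Then there is a pair $(K^*,\Delta^*)$ with $K^*\supseteq K$ and $\Delta^*\subseteq V_k$ such that $\delta(K^*,\Delta^*)\le\delta(K,\Delta)+n$ and
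\[e_{\nu ij}\in v\big((K^*)^\times\big)\qquad(0\le i\le c,\ k\le j\le k+n).\]
\end{lemma}

\begin{proof}
First adjoin the $n$ elements $P_0'(u),\dots,P_0^{(n)}(u)$. By Lemma~\ref{merge} the resulting field contains elements $p_i\in P_i'(u)+\fm$ for $0\le i\le c$. Then $p_i\sim P_i'(u)>0$. Adjoin the logarithms $q_i:=\log p_i$, and call the result $(K^*,\Delta^*)$. The bound on $\delta$ holds by Lemma~\ref{pairs}. From $P_i=\log_k(E\circ\gamma_i)$ we get
\[vp_i\ =\ v\big((E\circ\gamma_i)'(u)\big)-\sum_{j<k}e_{\nu ij}\ \in\ V_k,\]
so $\Delta^*\subseteq V_k$.

Fix $i$, and put $P:=P_i$, $Q:=\log P$, $q:=q_i$. For $1\le j\le n$ we have $Q^{(j)}\in\Q(P,\dots,P^{(j)})$. So Lemma~\ref{merge} and \eqref{subfield}, applied to $\cO$ and $F$, give elements
\[z_j\in K^*\quad\text{with}\quad z_j-Q^{(j)}(u)\in\fm\qquad(1\le j\le n).\]
Next let
\[\cO_1:=\big\{z\in\U:|z|\le(\log Q(u))^N\text{ for some }N\big\},\qquad F_1:=\R(Q\ld1,Q\ld2,\dots).\]
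Then $\cO_1\subseteq\cO$, so the maximal ideal $\fm_1$ of $\cO_1$ contains $\fm$. By Lemma~\ref{size}(ii) for $Q=E\circ(\gamma_i-k-1)$, evaluation at $u$ maps $F_1$ into $\cO_1$. We have $\log P'=Q+\log Q'$, and $\log Q'\asymp\log Q$ by \eqref{PP}. Therefore
\[q\ =\ Q(u)(1+\varepsilon),\qquad\text{where }\ \varepsilon\asymp\frac{\log Q(u)}{Q(u)},\ \text{ so }\varepsilon\in\fm_1.\]
By \eqref{fields}, $Q^{(j)}/Q\in F_1$. It follows that $z_j/q-Q^{(j)}(u)/Q(u)\in\fm_1$ for $1\le j\le n$. Now \eqref{subfield} and \eqref{fields} give $Q\ld j(u)\in K^*+\fm_1$ for $1\le j\le n$. These elements are infinite, so their valuations lie in $v((K^*)^\times)$.

It remains to note that $e_{\nu ik}=v(P(u))$, that $e_{\nu,i,k+1}=vq$, and that by Lemma~\ref{itlog},
\[e_{\nu,i,k+1+j}\ =\ v\big(\log_jQ(u)\big)\ =\ v\big(Q\ld j(u)\big)-v\big(Q\ld{j+1}(u)\big)\qquad(1\le j<n).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{schanuel}]
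Starting from $(K_k,\Delta_k)$, apply Lemma~\ref{recover} for $\nu=1,\dots,s$ in turn. We end with a pair $(K,\Delta)$ such that $\Delta\subseteq V_k$ and $\delta(K,\Delta)\le\rk J+\sum_\nu n_\nu$. By (a), $v(K^\times)$ contains $(c+1)\sum_\nu(n_\nu+1)$ elements that are linearly independent over $\Delta$. So \eqref{delta} yields
\[\rk J\ \ge\ (c+1)\sum_\nu(n_\nu+1)-\sum_\nu n_\nu\ =\ cr|A|+s.\qedhere\]
\end{proof}

\section{Approximating Definable Functions}\label{s4}

\noindent
A function definable in $\R_\Gamma$ is not known to be given by equations in the functions $\exp_\gamma$. We show that it is so given up to a bounded error, provided we allow auxiliary parameters, each much larger than the ones before.

\subsection*{Existential sets}
For $\gamma\in\Gamma$, fix a real number $c_\gamma$ and an $\R_L$-definable representative of $\exp_\gamma$ that is analytic on an open half-line containing $c_\gamma$. The \emph{basic functions} are:
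\begin{enumerate}
\item the analytic functions $\R^n\to\R$ definable in $\Rae$;
\item the functions $z\mapsto\exp_\gamma^{(j)}(c_\gamma+z^2)\colon\R\to\R$, for $\gamma\in\Gamma$ and $j\in\N$.
\end{enumerate}
Let $\cA_n$ consist of the functions $\R^n\to\R$ obtained from the coordinate functions by repeatedly applying basic functions. This is a ring of analytic functions, closed under partial derivatives. The real field expanded by all basic functions has the same definable sets as $\R_\Gamma$. (To recover a restricted analytic function on $[-1,1]^n$, substitute $2z/(1+z^2)$ for each of its variables.)

Call a set \emph{existential} if it is a coordinate projection of the zero set of a function in some $\cA_n$. The existential sets include the semialgebraic sets. They are closed under finite unions, finite intersections, cartesian products, linear bijections, and projections. By Fact~\ref{omin}, for each existential set the number of connected components of its intersections with affine subspaces is bounded. In the terminology of \cite{W99}, they form an o-minimal weak structure that is determined by its smooth functions. Wilkie's theorem of the complement \cite[Theorem~1.8]{W99} says that the Charbonnel closure of such a weak structure is closed under complements, and hence is a structure. We use it in this form:

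\begin{fact}\label{complement}
Every set definable in $\R_\Gamma$ is obtained from existential sets by finitely many unions, intersections, coordinate projections, and topological closures.
\end{fact}

\subsection*{Approximable sets}
We use the maximum norm $|\cdot|$. For $X\subseteq\R^n$, let $X[\rho]$ be the set of points of $X$ of norm $\le\rho$, and let $X^\varepsilon$ be the set of points at distance $<\varepsilon$ from some point of $X$. A condition on $t\in\R^k$ holds \emph{for successively large $t$} if
\[\exists T_1\,\forall t_1>T_1\ \cdots\ \exists T_k\,\forall t_k>T_k\ \ (\text{the condition holds for $t$}).\]
This is preserved under finite conjunctions and under adding dummy variables. Call a closed set $X\subseteq\R^n$ \emph{approximable} if there is an existential $Y\subseteq\R^{k+n}$, for some $k$, such that for all $\rho,\varepsilon>0$ its fibers $Y_t\subseteq\R^n$ satisfy
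\[X[\rho]\subseteq Y_t\quad\text{and}\quad Y_t[\rho]\subseteq X^\varepsilon\qquad\text{for successively large $t$.}\]

\begin{lemma}\label{approx}
Let $X$ be closed and definable in $\R_\Gamma$. Then there is an existential $Y$ such that for all $\rho,\varepsilon>0$,
\begin{equation}\label{sandwich}
X[\rho]\ \subseteq\ Y_t\ \subseteq\ X^\varepsilon\qquad\text{for successively large $t$.}
\end{equation}
\end{lemma}

\begin{proof}
Zero sets of functions in $\cA_n$ are approximable. Approximability is preserved by permutations of coordinates, products with $\R$, and finite unions. It is also preserved by intersections. To see this, intersect the approximating families, and note that for closed $X_1$, $X_2$ and $\rho,\varepsilon>0$, compactness gives $\eta>0$ with $(X_1^\eta\cap X_2^\eta)[\rho]\subseteq(X_1\cap X_2)^\varepsilon$.

Next let $X_1$ be approximable by means of $Y^1$, let $\pi$ be a coordinate projection, and put $X_2:=\cl(\pi X_1)$. We claim that \eqref{sandwich} holds for $X_2$ and the existential family
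\[Y_{(\sigma_1,\sigma_2,t)}\ :=\ \big\{z:\ \sigma_1|z-\pi y|\le1\text{ for some }y\in Y^1_t[\sigma_2]\big\}.\]
Let $\rho,\varepsilon>0$ and $\sigma_1>2/\varepsilon$. By compactness, for all large $\sigma_2$ each point of $X_2[\rho]$ is within $1/\sigma_1$ of a point of $\pi(X_1[\sigma_2])$. Given such $\sigma_2$, for successively large $t$ we have $X_1[\sigma_2]\subseteq Y^1_t[\sigma_2]\subseteq X_1^{\varepsilon/2}$. The claim follows. In particular, $X_2$ is approximable.

So the class of projections of approximable sets contains the existential sets and is closed under the four operations of Fact~\ref{complement}. Hence $X=\pi X_1$ with approximable $X_1$. Since $X$ is closed, the claim applies to it.
\end{proof}

\subsection*{Regular zeros}
Let $\Phi\in(\cA_{n+p})^p$ and $a\in\U^n$. A point $w\in\U^p$ is a \emph{regular zero} of $\Phi(a,\cdot)$ if $\Phi(a,w)=0$ and the matrix $(\partial\Phi/\partial w)(a,w)$ is invertible. We then say that $w$ is \emph{regular over $a$}.

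\begin{prop}\label{regular}
Let $a\in\U^n$ and $b_1,\dots,b_m\in\dcl_\Gamma(a)$. Then there are finite tuples $t=(t_1,t_2,\dots)$ and $w=(w_1,w_2,\dots)$ in $\U$ such that
\begin{enumerate}
\item[\textup{(i)}] $t_i>\dcl_L(a,t_1,\dots,t_{i-1})$ for each $i$;
\item[\textup{(ii)}] $w$ is regular over $(a,t)$;
\item[\textup{(iii)}] $|w_j-b_j|<2$ for $j=1,\dots,m$.
\end{enumerate}
\end{prop}

\begin{proof}
By dropping coordinates we arrange that $a$ is $\dcl_\Gamma$-independent. Write $b:=(b_1,\dots,b_m)=g(a)$ with $g\colon\R^n\to\R^m$ definable in $\R_\Gamma$. By independence, $g$ is continuous at $a$. Let $X$ be the closure of the graph of $g$. Take $\rho,\varepsilon\in\dcl_L(a)$ with $\rho>|(a,b)|$ and $0<\varepsilon<1$, such that $|g(z)-b|<1$ whenever $|z-a|<\varepsilon$. Then $(a,y)\in X^\varepsilon$ implies $|y-b|<2$.

Take $Y\subseteq\R^{k+n+m}$ for $X$ as in Lemma~\ref{approx}. By saturation, choose $t_1,\dots,t_{k+1}$ satisfying (i). The conclusion of that lemma is a first-order statement, so it holds in $\U$. For our $\rho$ and $\varepsilon$, the threshold $T_i$ can be taken in the elementary substructure $\dcl_L(a,t_1,\dots,t_{i-1})$. So the inclusions \eqref{sandwich} hold for $(t_1,\dots,t_k)$.

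Write $Y$ as the projection of the zero set of some $h_0\in\cA_{k+n+p}$, where $p\ge m$. Put $h(w):=h_0(t_1,\dots,t_k,a,w)$ for $w\in\U^p$, and $K:=\dcl_L(a,t_1,\dots,t_k)$. By the above, $h$ has a zero, and every zero of $h$ satisfies (iii). Take a zero $w^0\in K^p$, and put $R:=\|w^0\|+1\in K$, where $\|\cdot\|$ is the euclidean norm.

Let $q\in\U^p$ with $\|q\|\le1$. The function
\[w\ \mapsto\ t_{k+1}h(w)^2+\|w-q\|^2\]
attains its minimum at some $w\in\U^p$, and its value at $w^0$ is at most $R^2$. Hence $\|w\|\le R+1$ and $h(w)^2\le R^2/t_{k+1}$. The points of norm $\|\cdot\|\le R+1$ that violate (iii) form a closed bounded set definable over $K$, on which $h$ has no zero. So $h^2$ has a positive lower bound in $K$ on that set. As $t_{k+1}>K$, our minimum point $w$ satisfies (iii). It is also a critical point, that is,
\[\Psi(w)\ :=\ w+t_{k+1}h(w)\operatorname{grad}h(w)\ =\ q.\]

By Sard's theorem and transfer, the definable set of critical values of $\Psi\colon\U^p\to\U^p$ has empty interior. Such a set contains no product of $p$ infinite sets. This follows by induction on $p$, since all but finitely many of its fibers over the first coordinate have empty interior. So we can choose $q\in\R^p$ with $\|q\|\le1$ that is not a critical value. Then $w$ is a regular zero of $\Psi-q$. The components of $\Psi-q$, as functions of $(a,t_1,\dots,t_{k+1},w)$, lie in $\cA_{n+k+1+p}$. This gives (ii).
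\end{proof}

\section{The Levels of $\R_\Gamma$}\label{s5}

\noindent
We first bound the number of $\Gamma$-equivalence classes met by a regular zero. Proposition~\ref{regular} then carries the bound over to definable closures.

\subsection*{Levels of regular zeros}
The equations of a regular zero give an upper bound on rank, to be compared with Proposition~\ref{schanuel}.

\begin{lemma}\label{reglevels}
Let $w\in\U^p$ be regular over $t\in\U^n$. Then the positive infinite coordinates of $(t,w)$ lie in at most $n$ classes of $\Gamma$-equivalence.
\end{lemma}

\begin{proof}
Let $w$ be a regular zero of $\Phi(t,\cdot)$, and write the components of $\Phi$ as terms in basic functions. Let $S$ consist of the coordinates of $(t,w)$ and the values at $(t,w)$ of all subterms. Each occurrence of a basic function of the second kind has a value $\exp_\gamma^{(j)}(y)$, where $y=c_\gamma+z^2$ and $z\in S$. Let $Y$ be the finite set of those $y$ that are infinite, together with the positive infinite coordinates of $(t,w)$. Choose representatives $b_1,\dots,b_s\in Y$ of the $\Gamma$-equivalence classes that meet $Y$. We show that $s\le n$.

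For $y\in Y$, let $\beta_y$ be the element of $\Gamma$ for which $a_y:=\exp_{\beta_y}^{\inv}(y)$ has the level of some $b_\nu$. Let $A_\nu$ be the set of those $a_y$ that have the level of $b_\nu$; it contains $b_\nu$. Choose $\gamma_0=x,\gamma_1,\dots,\gamma_c\in\Gamma$, no two differing by an integer constant, such that $\bigcup_i(\gamma_i+\Z)$ contains $\beta_y$ and $\gamma\circ\beta_y$ for all $y\in Y$ and all $\gamma$ occurring in $\Phi$. Let $r\ge2$ exceed all orders $j$ occurring in $\Phi$. With $f_i$, $A$, and $J$ as in Section~\ref{s3}, put $K:=\dcl(S\cup J)$ and $d:=\rk(S\cup J)$. Proposition~\ref{schanuel} gives
\begin{equation}\label{lower}
d\ \ge\ cr|A|+s.
\end{equation}

Let $\nabla\colon K\to\U^d$ be as in Section~\ref{s1}. Let $W$ be the $\U$-linear span of $\nabla t_1,\dots,\nabla t_n$ and of the vectors
\[\nabla\big(f_i^{(j)}(a)\big)-f_i^{(j+1)}(a)\nabla a\qquad(a\in A,\ 1\le i\le c,\ j<r).\]
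Then $\dim W\le cr|A|+n$. In view of \eqref{lower}, it is enough to prove $W=\U^d$. Let $Dz$ be the image of $\nabla z$ in $\U^d/W$. We have to show that $D$ vanishes on $S\cup J$.

For $a\in A$, consider
\[H_a\ :=\ \big\{h\in H:\ h(a)\in K\text{ and }D(h(a))=h'(a)Da\big\}.\]
By \eqref{chain}, this is a subfield of $H$ closed under $\exp$ and under $\log$ of positive elements. By the definition of $W$ it contains $f_i^{(j)}$ for $0\le i\le c$ and $j<r$. If $\beta\in\gamma_i+\Z$, then $\exp_\beta$ is an iterated exponential or logarithm of $f_i$, so $H_a$ contains its derivatives of order $<r$ as well.

Now let $y\in Y$, $a:=a_y$, and $g:=\exp_{\beta_y}$. Then $y=g(a)$ and $Dy=g'(a)Da$. Let $\gamma$ occur in $\Phi$, and let $j<r$. The germ $\exp_\gamma^{(j)}\circ\,g$ is a rational function over $\Q$ of the derivatives of order $\le j$ of $g$ and of $\exp_\gamma\circ\, g=\exp_{\gamma\circ\beta_y}$. So it lies in $H_a$, and therefore
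\[D\big(\exp_\gamma^{(j)}(y)\big)\ =\ \exp_\gamma^{(j+1)}(y)\,g'(a)Da\ =\ \exp_\gamma^{(j+1)}(y)\,Dy.\]
For finite $y\ge c_\gamma$ in $K$ the two outer terms are also equal, by \eqref{chain}, because near the standard part of $y$ the function $\exp_\gamma^{(j)}$ is analytic and definable in $\R_{\an}$.

Thus $D$ obeys the chain rule at every step in the evaluation of $\Phi(t,w)$. From $\Phi(t,w)=0$ and $Dt=0$ we get $(\partial\Phi/\partial w)(t,w)\,Dw=0$, so $Dw=0$. Hence $D$ vanishes on $S$ and on $Y$. Since $Dy=g'(a_y)Da_y$ with $g'(a_y)\ne0$, it vanishes on $A$, and thus on $J$.
\end{proof}

\subsection*{The level inequality}
The next theorem is the form in several variables of part (i) of our main result.

\begin{theorem}\label{levelineq}
For $a\in\U^n$, the positive infinite elements of $\dcl_\Gamma(a)$ lie in at most $n$ classes of $\Gamma$-equivalence.
\end{theorem}

\begin{proof}
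Let $b_1,\dots,b_m\in\dcl_\Gamma(a)$ be positive infinite and pairwise inequivalent. Take $t\in\U^k$ and $w$ as in Proposition~\ref{regular}. For every positive infinite $b\in\dcl_L(a,t_1,\dots,t_{i-1})$ we have $t_i>E(2L(b))$, so $t_i$ is not $\Gamma$-equivalent to $b$. Also $w_j\sim b_j$ for $j=1,\dots,m$. Hence $w_1,\dots,w_m,t_1,\dots,t_k$ are positive infinite and pairwise inequivalent. Since $w$ is regular over $(a,t)$, Lemma~\ref{reglevels} gives $m+k\le n+k$.
\end{proof}

\begin{cor}\label{lv}
Each $g\in G(\R_\Gamma)$ has the level of $\exp_\gamma$ for a unique $\gamma=:\lv(g)$ in $\Gamma$. The map $\lv\colon G(\R_\Gamma)\to\Gamma$ is an increasing group morphism with $\lv(\exp_\gamma)=\gamma$, and $\R_\Gamma$ is exponentially bounded.
\end{cor}

\begin{proof}
Let $a>\R$ in $\U$. By Theorem~\ref{levelineq} with $n=1$, the elements $a$ and $g(a)$ are $\Gamma$-equivalent. This gives $\gamma$, and it is unique because $B$ acts freely on levels. By Lemma~\ref{action}(i) we have $L(g(b))\approx\gamma(L(b))$ for all $b>\R$ in $\U$. If also $\lv(f)=\beta$, then Lemma~\ref{action}(ii) yields
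\[L\big(f(g(a))\big)\ \approx\ \beta\big(L(g(a))\big)\ \approx\ \beta\big(\gamma(L(a))\big).\]
So $\lv(f\circ g)=\beta\circ\gamma$. If $\gamma<\beta$, then $\gamma(L(a))<\beta(L(a))$ lie in different $\approx$-classes. These classes are convex, so $g<f$. Thus $\lv$ is increasing. In particular, $\gamma<x+n$ implies $g<\exp_n$.
\end{proof}

\noindent
This proves part (i) of the theorem in the introduction. It also shows that different groups $\Gamma$ give structures with different definable germs.

\begin{proof}[Proof of Corollary~\ref{c2}]
Let $\Lambda$ be the additive group generated by $1$ and the numbers $1/p$ with $p\in S$. Put $\Gamma:=x+\Lambda$ and $\cR:=\R_\Gamma$. If $p\in S$, then $\exp$ is the $p$th iterate of $\exp_{x+1/p}$. Conversely, if $g^{[p]}=\exp$ with $g\in G(\cR)$, then $\lv(g)=x+1/p$. So $1/p\in\Lambda$, and thus $p\in S$.
\end{proof}

\section{Growth Order Groups}\label{s6}

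\noindent
We now turn to Bagayoko's axioms. \emph{In this section $\cR$ is an o-minimal expansion of the real field.} In an ordered group we put $|g|:=\max(g,g^{-1})$, and we write $f\ll g$ if $|f|^n<|g|$ for all $n$. Nontrivial elements $f$, $g$ are in the same \emph{archimedean class} if neither $f\ll g$ nor $g\ll f$.

\subsection*{The first two axioms}
These need no assumption on levels. They follow by comparing orbits on the real line, as in H\"older's theorem on free actions.

\begin{lemma}\label{orbit}
Let $f,g\in G(\cR)$ with $g>x$ and $f\circ g\le g\circ f$. Then $f\le g^{[m]}$ for some $m$.
\end{lemma}

\begin{proof}
We may assume $f\ge x$. Take $a\in\R$ and continuous increasing representatives on $[a,+\infty)$ such that $g(t)>t$, $f(t)\ge t$, and $f(g(t))\le g(f(t))$ for all $t\ge a$. The sequence $a_n:=g^{[n]}(a)$ increases to $+\infty$, since $g$ has no fixed point. Take $k$ with $f(a)\le a_k$. By induction, $f(a_n)\le a_{n+k}$ for all $n$. So for $a_n\le t\le a_{n+1}$ we have $f(t)\le a_{n+k+1}\le g^{[k+1]}(t)$.
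\end{proof}

\begin{cor}\label{G12}
In any subgroup $G$ of $G(\cR)$, the centralizer of each nontrivial element is archimedean, hence abelian, and \textup{(G1)} and \textup{(G2)} hold.
\end{cor}

\begin{proof}
By Lemma~\ref{orbit}, nontrivial commuting elements lie in the same archimedean class. So for $g\ne x$ the group $C(g)$ is archimedean, and by H\"older's theorem it is abelian. Moreover, $\widehat C(g)$ is the convex hull of the cyclic group generated by $g$. This gives (G1). Axiom (G2) follows from Lemma~\ref{orbit} by contraposition.
\end{proof}

\noindent
For such $G$, an element $s>x$ is therefore scaling iff every $f$ in its archimedean class equals $\varepsilon\circ h$ for some $h\in C(s)$ and $\varepsilon\ll s$ in $G$. Also, $G$ is a growth order group iff each of its archimedean classes contains a scaling element. These remarks apply in particular to $\Gamma\subseteq G(\Rae)$.

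\subsection*{Scaling elements}
Germs with the level of $x$ can be conjugated close to a translation. This method is also used in \cite{Bag} for levelled structures.

\begin{lemma}\label{levelzero}
Suppose $\exp\in G(\cR)$, and let $g\in G(\cR)$ with $g>x$ have the level of $x$. Then the archimedean class of $g$ contains a scaling element of $G(\cR)$.
\end{lemma}

\begin{proof}
The archimedean class of $x+1$ consists of the germs $f=x+\theta+o(1)$ with $\theta\in\R\setminus\{0\}$. For such $f$ we have $f\circ(x-\theta)=x+o(1)\ll x+1$. So $x+1$ is scaling, and it suffices to conjugate $g$ into its class.

Take $n$ with $\log_ng\sim\log_nx$. Then $\log_{n+1}\circ\, g\circ\exp_{n+1}=x+o(1)$. After conjugating once more by $\log$, we may assume $g=x+\eta$ with $0<\eta\prec\exp(-x)$. Put $\phi:=1/\eta$. Then $\phi^\dagger>1$, so $(1/\phi^\dagger)'\prec1$. Hence $\ell:=\phi/\phi^\dagger$ satisfies
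\[\ell'\ =\ \phi\big(1+(1/\phi^\dagger)'\big)\ \sim\ 1/\eta,\]
and in particular $\ell\in G(\cR)$. Since $\eta'\prec1$, we have $\eta(\xi)/\eta(t)\to1$ as $t\to+\infty$, uniformly for $t\le\xi\le t+\eta(t)$. The mean value theorem now gives $\ell\circ g-\ell\sim1$. Thus $\ell\circ g\circ\ell^{\inv}=x+1+o(1)$.
\end{proof}

\noindent
The case $\cR=\R_\Gamma$ of the next result is part (ii) of the theorem in the introduction.

\begin{theorem}\label{criterion}
Suppose $\cR$ is a reduct of $\R_\Gamma$ and $\exp_\gamma\in G(\cR)$ for all $\gamma\in\Gamma$. Then $G(\cR)$ is a growth order group iff $\Gamma$ is one.
\end{theorem}

\begin{proof}
Put $G:=G(\cR)$. By Corollary~\ref{lv}, $\lv\colon G\to\Gamma$ is an increasing morphism, and the morphism $\gamma\mapsto\exp_\gamma$ is a section of it. Its kernel $G_0$ is convex. For $f\in G$ and $g\in G\setminus G_0$ we have
\[f\ll g\quad\Longleftrightarrow\quad\lv(f)\ll\lv(g).\]
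So $\lv$ induces a bijection from the archimedean classes of $G$ outside $G_0$ onto those of $\Gamma$. The classes inside $G_0$ contain scaling elements by Lemma~\ref{levelzero}. It remains to compare corresponding classes.

Suppose $s\in G\setminus G_0$ is scaling, and let $\gamma\in\Gamma$ be in the class of $\lv(s)$. Write $\exp_\gamma=\varepsilon\circ h$ with $h\in C(s)$ and $\varepsilon\ll s$. Then $\gamma=\lv(\varepsilon)\circ\lv(h)$, where $\lv(h)$ commutes with $\lv(s)$ and $\lv(\varepsilon)\ll\lv(s)$. Thus $\lv(s)$ is scaling in $\Gamma$.

Conversely, suppose $\sigma$ is scaling in $\Gamma$, and let $f\in G$ be in the class of $\exp_\sigma$. Take $\beta\in\Gamma$ commuting with $\sigma$ such that $\lv(f)\circ\beta^{\inv}\ll\sigma$. Then $\exp_\beta$ commutes with $\exp_\sigma$, and $f\circ\exp_\beta^{\inv}\ll\exp_\sigma$. Thus $\exp_\sigma$ is scaling in $G$.
\end{proof}

\subsection*{The counterexample}
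It remains to find a group $\Gamma$ in which (G3) fails.

\begin{lemma}\label{example}
The subgroup $\Gamma$ of $B$ generated by $x+1$ and $x+\sqrt2+1/x$ has no scaling element in the archimedean class of $x+1$.
\end{lemma}

\begin{proof}
Each $\gamma\in\Gamma$ has an expansion $x+a+bx^{-1}+cx^{-2}+O(x^{-3})$ with real $a$, $b$, $c$. In terms of these coefficients, composition is given by
\[(a,b,c)\circ(a',b',c')\ =\ (a+a',\ b+b',\ c+c'-a'b).\]
So $\gamma\mapsto(a,b)$ is a morphism with image $\Z(1,0)+\Z(\sqrt2,1)$, and commuting elements satisfy $a'b=ab'$. Also, $\gamma\ll x+1$ iff $a=0$; all other elements lie in the class of $x+1$.

Suppose $\sigma$ is a scaling element in that class. Applying the definition to the two generators gives elements of $C(\sigma)$ with $a=1$ and $a'=\sqrt2$. As $\sqrt2$ is irrational, the description of the image forces $b=0$ and $b'=1$. But $C(\sigma)$ is abelian by Corollary~\ref{G12}, so $0=a'b=ab'=1$, a contradiction.
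\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Let $\Gamma$ be as in Lemma~\ref{example}. The germ of $f$ is $\exp_\gamma$ for $\gamma=x+\sqrt2+1/x$, and $f$ is analytic on $[\mathrm e,+\infty)$. So $\cR=(\R,+,\cdot\,,f)$ is a reduct of $\R_\Gamma$. It is therefore o-minimal and exponentially bounded. It is not polynomially bounded, so it defines $\exp$ by Miller's dichotomy~\cite{Mil}. Thus $G(\cR)$ contains $\exp_\beta$ for all $\beta\in\Gamma$. By Theorem~\ref{criterion} and Lemma~\ref{example}, $G(\cR)$ is not a growth order group.
\end{proof}

\end{document}
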